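\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\zt}{\zeta}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Syzygies in the Planar Four Body Problem]{Syzygies of Zero Angular Momentum Solutions of the Planar Four Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Montgomery, $d+1$ bodies in a bounded motion in $\rr^d$ with zero angular momentum lie in a hyperplane again and again. We extend this phenomenon to the first case where the bodies do not form a simplex. For four bodies in the plane with mass ratios at most $4$, in particular for four equal masses, every zero angular momentum solution defined for all time has an instant at which three bodies are collinear. When the energy is negative there are infinitely many such instants, whether or not the solution is bounded.
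\end{abstract}

\maketitle

\section{Introduction}

Collinear instants, or syzygies, are one of the main tools for describing the global dynamics of the planar three body problem, see \cite{M02}, \cite{M07}, \cite{MMV} and \cite{MM}. The purpose of this paper is to prove their existence in the planar four body problem
\begin{equation}\label{eq:newton}
m_i\ddot x_i=\frac{\partial U}{\partial x_i}(x),\qquad x=(x_1,x_2,x_3,x_4)\in(\rr^2)^4,
\end{equation}
where the masses $m_i$ are positive and, for some $\al>0$,
\[
U(x)=\sum_{i<j}\frac{m_im_j}{r_{ij}^{\al}},\qquad r_{ij}=|x_i-x_j|.
\]
Newtonian gravity is the case $\al=1$. We fix the center of mass at the origin and set $M=\sum m_i$ and $I=\sum m_i|x_i|^2$. The energy and the angular momentum are
\[
H=\frac12\sum_i m_i|\dot x_i|^2-U(x),\qquad J=\sum_i m_i\,x_i\wedge\dot x_i .
\]
By a solution we always mean a classical, collision-free solution $x(t)$, with maximal interval of existence $(T^-,T^+)$.

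Let $[ijl]=(x_j-x_i)\wedge(x_l-x_i)$. The four triangles formed by the bodies have the doubled signed areas
\[
\delta=(\delta_1,\delta_2,\delta_3,\delta_4)=([234],\,-[134],\,[124],\,-[123]).
\]

\begin{defi}\label{def:syz}
A solution has a \textbf{syzygy} at time $t$ if three of the bodies are collinear, i.e. $\delta_i(t)=0$ for some $i$. It is \textbf{order preserving} on a time interval if, on that interval,
\begin{enumerate}
\item[(i).] the four bodies are never all collinear, i.e. $\delta(t)\ne0$;
\item[(ii).] no $\delta_i$ takes both a positive and a negative value.
\end{enumerate}
\end{defi}

A solution is order preserving on every interval that contains no syzygy. For three bodies, and more generally for simplices, the following is known.

\begin{thm}[Montgomery \cite{M02}, \cite{M19}]\label{thm:mont}
Along a bounded zero angular momentum solution of the Newtonian $(d+1)$-body problem in $\rr^d$ defined for all time, the bodies lie in a common hyperplane infinitely often.
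\end{thm}

For $d=2$, Montgomery \cite{M07} also treated unbounded solutions of negative energy, and other proofs of the existence of syzygies were given by Fujiwara et al. \cite{F} and Tsygvintsev \cite{T22}. Matrix Riccati equations have been used in \cite{T24} to estimate the times of syzygies, and in \cite{LOSQ} to study three bodies falling from rest.

All these results concern $N=d+1$ bodies, and it is natural to ask whether they have an analogue for more. The first case is the following.

\emph{Must a zero angular momentum solution of the planar four body problem, defined for all time, have syzygies?}

To our knowledge this has not been answered for any choice of masses. Theorem \ref{thm:mont} with $d=3$ is empty for planar motions. With $d=2$ it does not apply to three of the four bodies, which are pulled by the fourth and exchange angular momentum with it. We answer the question affirmatively under the condition
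\begin{equation}\label{eq:mass}
\max_i m_i\le 4\min_i m_i .
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:mass}, and let $x(t)$, $t\in(T^-,T^+)$, be a solution of \eqref{eq:newton} with $J=0$.
\begin{enumerate}
\item[(a).] If $T^\pm=\pm\infty$, then $x(t)$ has a syzygy, whatever its energy.
\item[(b).] If $T^+=+\infty$ and $H<0$, then $x(t)$ has syzygies at arbitrarily large times.
\item[(c).] If all the mutual distances are at most $L$ on $[t_1,t_2]\subset(T^-,T^+)$, and
\[
t_2-t_1\ge 2\pi\sqrt{\frac{L^{\al+2}}{3\al M}},
\]
then $x(t)$ has a syzygy in $[t_1,t_2]$.
\end{enumerate}
More precisely, $x(t)$ is not order preserving on $\rr$ in case (a), on any interval $[t_0,+\infty)$ in case (b), and on $[t_1,t_2]$ in case (c).
\end{thm}

The last assertion has an immediate consequence.

\begin{cor}
Under the assumptions of Theorem \ref{thm:main}(b), either all four bodies are collinear at arbitrarily large times, or one of the four triangles takes both orientations at arbitrarily large times.
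\end{cor}

\begin{rem}
\begin{enumerate}
\item The dynamical assumptions are needed. Four equal masses at the vertices of a square have no syzygy. The rigidly rotating square shows that $J=0$ cannot be dropped. The homothetic motions of the square have $J=0$. They exist on a bounded interval when $H<0$ and on a half line when $H\ge0$.
\item We do not know whether \eqref{eq:mass} can be removed. The question remains open for general masses, and for five or more bodies.
\end{enumerate}
\end{rem}

Let us explain the difficulty in passing from three bodies to four. The Cartesian components of $x(t)$ solve a common linear Hamiltonian system with $N-1$ degrees of freedom, and $J=0$ says that they span an isotropic subspace. For $N=d+1$ this subspace is Lagrangian, and Sturm theory forces it to oscillate. For four bodies in the plane it is one dimension short. The affine shape of the configuration can now change, and its kinetic energy enters the Riccati equation as a repulsive term.

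We overcome this with an explicit function, linear in the velocities, that satisfies a scalar Riccati inequality while the affine shape stays in a certain disc. Without syzygies the affine shape is confined to a triangle or a quadrilateral. Condition \eqref{eq:mass} allows us to place this polygon in the disc so that all six mutual forces contribute with the correct sign.

The rest of the paper is arranged as follows: Section \ref{sec:coord} introduces coordinates for the affine shape; Section \ref{sec:riccati} derives the Riccati inequality; Section \ref{sec:frames} constructs the frames in which it applies and proves Theorem \ref{thm:main}; Section \ref{sec:forces} discusses other force laws and the size of the disc.

\section{The affine shape and its equations of motion}\label{sec:coord}

We start from the Wintner--Conley form of Newton's equations, see Albouy and Chenciner \cite{AC}. Consider the three dimensional Euclidean space
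\[
E=\Big\{v\in\rr^4:\ \sum_i m_iv_i=0\Big\},\qquad \langle v,w\rangle=\sum_i m_iv_iw_i .
\]
With $e_1,\dots,e_4$ the standard basis of $\rr^4$, put
\[
\xi_{ij}=\frac{e_i}{m_i}-\frac{e_j}{m_j}\in E,\qquad\text{so that }\ \langle\xi_{ij},v\rangle=v_i-v_j .
\]
An orthonormal basis $(f_1,f_2,f_3)$ of $E$ will be called a \emph{frame}. Once a frame is chosen, elements of $E$ are written as columns in $\rr^3$, and
\[
\xi_{ij}=(\zt_{ij},\om_{ij})\in\rr^2\times\rr .
\]
Lagrange's identity $\sum_{i<j}m_im_j(v_i-v_j)^2=M|v|^2$, $v\in E$, becomes
\begin{equation}\label{eq:lagrange}
\sum_{i<j}m_im_j\,\xi_{ij}\xi_{ij}^T=M\,\mathrm{Id}_3 .
\end{equation}

The four abscissas of the bodies form an element of $E$, and so do the four ordinates. Let $Q$ be the $3\times2$ matrix having these two columns. Then $Q^T\xi_{ij}=x_i-x_j$ and $\tr Q^TQ=I$. Equation \eqref{eq:newton} reads
\begin{equation}\label{eq:linear}
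\ddot Q=-AQ,\qquad A=\sum_{i<j}a_{ij}\,\xi_{ij}\xi_{ij}^T,\qquad a_{ij}=\frac{\al m_im_j}{r_{ij}^{\al+2}},
\end{equation}
and $J=0$ holds if and only if $Q^T\dot Q$ is symmetric.

Suppose now that $x(t)$ is order preserving on some interval. The $\delta_i$ are the signed maximal minors of the $3\times4$ matrix with columns $(1,x_i)$. Hence
\[
\sum_i\delta_i=0,\qquad\sum_i\delta_ix_i=0 .
\]
In other words $\nu=(\delta_i/m_i)_{i=1}^4$ belongs to $E$ and $Q^T\nu=0$. By Definition \ref{def:syz}, $\nu\neq0$, the matrix $Q$ has rank two, and there is a partition $\{1,2,3,4\}=S_+\sqcup S_-$, independent of time, with $\delta_i\ge0$ on $S_+$ and $\delta_i\le0$ on $S_-$. Both parts are non-empty. This is the Radon partition of the four points. Writing $\Gamma=S_+\times S_-$, we have
\begin{equation}\label{eq:cone}
\Big(\sum_{i\in S_+}\delta_i\Big)\,\nu=\sum_{(i,j)\in\Gamma}\delta_i|\delta_j|\,\xi_{ij}.
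\end{equation}
After relabeling the bodies, and replacing $\delta$ by $-\delta$ if necessary, only two cases occur:
\begin{enumerate}
\item[(I).] the \emph{concave} partition $S_+=\{1,2,3\}$, $S_-=\{4\}$;
\item[(II).] the \emph{convex} partition $S_+=\{1,3\}$, $S_-=\{2,4\}$.
\end{enumerate}

Assume the frame satisfies $\om_{ij}>0$ for all $(i,j)\in\Gamma$, and define
\[
y_{ij}=-\zt_{ij}/\om_{ij}\in\rr^2\quad\text{for }(i,j)\in\Gamma,\qquad
P=\operatorname{conv}\{y_{ij}:(i,j)\in\Gamma\}.
\]
We call the $y_{ij}$ the \emph{vertices}. They are distinct, because the corresponding $\xi_{ij}$ are pairwise non-parallel. By \eqref{eq:cone}, $\nu(t)$ is a positive multiple of $(-k(t),1)$ for some
\[
k(t)\in P .
\]
The point $k$ determines the configuration up to affine maps of the plane, and we call it the \emph{affine shape}.

Let $X$ be the upper $2\times2$ block of $Q$ and $\eta^T$ its last row. The relation $Q^T\nu=0$ gives $\eta=X^Tk$. Since $Q$ has rank two, $X$ is invertible, and $k$ is a smooth function of time. Set
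\[
B=\dot XX^{-1},\qquad h=(X^T)^{-1}\dot\eta,\qquad \rho_{ij}=\zt_{ij}+\om_{ij}k .
\]

\begin{lem}\label{lem:eq}
With the above notation, $r_{ij}\le\sqrt I\,|\rho_{ij}|$ and
\begin{equation}\label{eq:system}
\begin{cases}
\dot k=h-B^Tk,\\
\dot h=-B^Th-\sum_{i<j}a_{ij}\,\om_{ij}\rho_{ij},\\
\dot B=-B^2-\sum_{i<j}a_{ij}\,\zt_{ij}\rho_{ij}^T .
\end{cases}
\end{equation}
Moreover $J=0$ if and only if
\begin{equation}\label{eq:sym}
B+kh^T\ \text{ is symmetric}.
\end{equation}
\end{lem}

\begin{proof}
We have $x_i-x_j=Q^T\xi_{ij}=X^T\rho_{ij}$ and $\tr X^TX\le I$, which gives the inequality. Differentiating $\eta=X^Tk$ gives the first equation of \eqref{eq:system}. By \eqref{eq:linear},
\[
\ddot\eta=-\sum_{i<j} a_{ij}\om_{ij}X^T\rho_{ij},\qquad \ddot X=-\sum_{i<j} a_{ij}\zt_{ij}\rho_{ij}^TX,
\]
and the other two equations follow. Finally
\[
Q^T\dot Q=X^T\dot X+\eta\dot\eta^T=X^T(B+kh^T)X. \qedhere
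\]
\end{proof}

\section{A Riccati inequality}\label{sec:riccati}

For $k=(k_1,k_2)$ let $k^\perp=(-k_2,k_1)$. The function on which the proof rests is
\begin{equation}\label{eq:F}
F=5\tr B-4\,k\cdot h+2\,k^\perp\cdot Bk^\perp .
\end{equation}
The forces enter its derivative through the following quadratic form in $\xi=(\zt,\om)$:
\begin{equation}\label{eq:W}
\begin{split}
W(\xi,k)&=(5\zt-4\om k)\cdot(\zt+\om k)+2(k\wedge\zt)^2\\
&=\tfrac12|\zt+\om k|^2+\tfrac92\big(|\zt|^2-\om^2|k|^2\big)+2(k\wedge\zt)^2 .
\end{split}
\end{equation}

\begin{prop}\label{prop:riccati}
Along a solution of \eqref{eq:system} satisfying \eqref{eq:sym}, at every instant with $|k|^2\le5/4$,
\begin{equation}\label{eq:riccati}
\dot F\le-\frac{F^2}{10}-\sum_{i<j}a_{ij}W(\xi_{ij},k).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:system}, the coefficient of $-a_{ij}$ in $\dot F$ is
\[
5\,\zt_{ij}\cdot\rho_{ij}-4\,\om_{ij}\,k\cdot\rho_{ij}+2(k^\perp\cdot\zt_{ij})(k^\perp\cdot\rho_{ij}).
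\]
This equals $W(\xi_{ij},k)$, since $k^\perp\cdot\rho_{ij}=k^\perp\cdot\zt_{ij}=k\wedge\zt_{ij}$. Let $D$ denote differentiation along \eqref{eq:system} with all $a_{ij}$ replaced by zero. It remains to prove $DF\le-F^2/10$.

The function $F$, the system and the constraint are invariant under constant rotations of $\rr^2$. So at the given instant we may assume $k=(r,0)$ with $r=|k|$. Write
\[
B=\begin{pmatrix}b&q\\ p&c\end{pmatrix},\qquad h=(h_1,h_2),\qquad u=h_1-rb .
\]
Then $Dk=(u,\,h_2-rq)$, and \eqref{eq:sym} says
\begin{equation}\label{eq:pq}
p=q+rh_2 .
\end{equation}
For the three terms of $F$ we find
\begin{align*}
D(\tr B)&=-b^2-2pq-c^2,\\
D(k\cdot h)&=|h|^2-k\cdot Bh-h\cdot Bk\\
&=u^2-r^2b^2+h_2^2-r(p+q)h_2,\\
D(k^\perp\cdot Bk^\perp)&=2ruc-r(p+q)(h_2-rq)-r^2(pq+c^2)\\
&=2ruc-r^2c^2+r^2q^2-r(p+q)h_2 .
\end{align*}
Adding them with the weights $5,-4,2$ and eliminating $p$ by \eqref{eq:pq} gives $DF=-R_1-2R_2$, where
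\begin{align*}
R_1&=(5-4r^2)b^2+(2u-rc)^2+(5+r^2)c^2,\\
R_2&=(5-r^2)q^2+3r\,qh_2+(2-r^2)h_2^2 .
\end{align*}
For $r^2\le5/4$ the diagonal coefficients of $R_2$ are positive and
\[
4(5-r^2)(2-r^2)-9r^2=(5-4r^2)(8-r^2)\ge0 .
\]
Hence $R_2\ge0$. On the other hand
\[
F=5(b+c)-4rh_1+2r^2c=(5-4r^2)b-2r(2u-rc)+5c .
\]
By the Cauchy--Schwarz inequality,
\[
F^2\le\big((5-4r^2)+4r^2+5\big)\big((5-4r^2)b^2+(2u-rc)^2+5c^2\big)\le10R_1 .
\]
Thus $DF\le-R_1\le-F^2/10$.
\end{proof}

To use \eqref{eq:riccati} we need $P$ to lie in the disc $|k|^2\le5/4$, and all six functions $W(\xi_{ij},\cdot)$ to be non-negative on $P$. For $(i,j)\in\Gamma$ we have $W(\xi_{ij},k)=\om_{ij}^2\,g(y_{ij},k)$, where
\begin{equation}\label{eq:g}
g(y,k)=5|y|^2-y\cdot k-4|k|^2+2(y\wedge k)^2 .
\end{equation}

\begin{defi}\label{def:adm}
A frame is \textbf{admissible} for the partition $(S_+,S_-)$ if
\begin{enumerate}
\item[(i).] $\om_{ij}>0$ for all $(i,j)\in\Gamma$, and $\varrho:=\max_\Gamma|y_{ij}|$ satisfies $\varrho^2\le5/4$;
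\item[(ii).] $g(y,y')>0$ for every ordered pair of distinct vertices $y,y'$;
\item[(iii).] $|\zt_{ij}|>\varrho\,|\om_{ij}|$ whenever $i\ne j$ lie in the same part of the partition.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:force}
In an admissible frame there is a constant $C_0>0$ such that
\begin{equation}\label{eq:Wlower}
W(\xi_{ij},k)\ge C_0\,|\zt_{ij}+\om_{ij}k|\qquad\text{for all }k\in P\text{ and }i\ne j .
\end{equation}
Moreover, for all $k\in P$,
\begin{equation}\label{eq:Wtrace}
\sum_{i<j}m_im_jW(\xi_{ij},k)=M(10-2|k|^2)\ge\frac{15}2M .
\end{equation}
\end{lem}

\begin{proof}
If $i,j$ lie in the same part, then $W(\xi_{ij},\cdot)>0$ on $P$ by (iii) and the second line of \eqref{eq:W}. As $P$ is compact, \eqref{eq:Wlower} holds for this pair with a small $C_0$.

Otherwise we may assume $(i,j)\in\Gamma$, since both sides of \eqref{eq:Wlower} are even in $\xi_{ij}$. Let $y=y_{ij}$. The function $g(y,\cdot)$ vanishes at $y$, and it is concave because $2|y|^2<4$. Write $k\in P$ as a convex combination of the vertices, and let $\lambda$ be the coefficient of $y$. Then
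\[
g(y,k)\ge(1-\lambda)\min_{y'\ne y}g(y,y'),
\]
where the minimum, taken over the other vertices, is positive by (ii). Since
\[
|\zt_{ij}+\om_{ij}k|=\om_{ij}|k-y|\le2\varrho\,\om_{ij}(1-\lambda),
\]
this proves \eqref{eq:Wlower}.

The trace of the quadratic form $W(\cdot,k)$ on $\rr^3$ is $10-4|k|^2+2|k|^2$. Together with \eqref{eq:lagrange} and (i), this gives \eqref{eq:Wtrace}.
\end{proof}

\section{Admissible frames and the existence of syzygies}\label{sec:frames}

In this section we construct an admissible frame for each of the two partitions. This is the only place where the masses are restricted.

\begin{lem}\label{lem:concave}
If $m_4\le4m_i$ for $i=1,2,3$, the concave partition has an admissible frame.
\end{lem}

\begin{proof}
The vectors $\xi_{14},\xi_{24},\xi_{34}$ form a basis of $E$. So there is a unique $w\in E$ with
\[
w_i-w_4=\langle w,\xi_{i4}\rangle=|\xi_{i4}|=\sqrt{m_i^{-1}+m_4^{-1}},\qquad i=1,2,3 .
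\]
Choose any frame with $f_3=w/|w|$. Then $\om_{i4}=|\xi_{i4}|/|w|>0$ and $1+|y_{i4}|^2=|w|^2$. Thus the three vertices lie on the circle about the origin of radius $\varrho$, where $\varrho^2=|w|^2-1$.

As $\sum m_iw_i=0$, we have $|w|^2\le\sum m_i(w_i-s)^2$ for every $s\in\rr$. The choice $s=w_4+m_4^{-1/2}$ yields
\[
\varrho^2\le\sum_{i=1}^3\Big(\sqrt{1+\frac{m_i}{m_4}}-\sqrt{\frac{m_i}{m_4}}\Big)^2\le3\Big(\frac{\sqrt5-1}2\Big)^2<\frac65 .
\]
Here we used $m_i/m_4\ge1/4$ and the fact that $\sqrt{1+\mu}-\sqrt\mu$ is positive and decreasing in $\mu$. This proves (i).

For distinct vertices $y,y'$ we have $|y|=|y'|$, so the second line of \eqref{eq:W} gives $g(y,y')\ge\frac12|y-y'|^2>0$. This is (ii).

For distinct $i,j\in\{1,2,3\}$, the relation $\xi_{ij}=\xi_{i4}-\xi_{j4}$ implies
\[
|\zt_{ij}|^2-\varrho^2\om_{ij}^2=2\om_{i4}\om_{j4}\,(\varrho^2-y_{i4}\cdot y_{j4})>0,
\]
which is (iii).
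\end{proof}

For the convex partition there are four vertices, and we replace the circle by an ellipse.

\begin{lem}\label{lem:convex}
Under \eqref{eq:mass}, the convex partition has an admissible frame.
\end{lem}

\begin{proof}
Put $M_+=m_1+m_3$, $M_-=m_2+m_4$ and
\[
\xi_0=\frac{e_1+e_3}{M_+}-\frac{e_2+e_4}{M_-}.
\]
The vectors $\xi_{13},\xi_{24},\xi_0$ are mutually orthogonal, with squared lengths
\[
\frac{M_+}{m_1m_3},\qquad\frac{M_-}{m_2m_4},\qquad\frac{M}{M_+M_-}.
\]
We normalize them and use them, in this order, as an auxiliary basis of $E$. We have
\[
\frac{e_1}{m_1}=\frac{e_1+e_3}{M_+}+\frac{m_3}{M_+}\xi_{13},\qquad
\frac{e_3}{m_3}=\frac{e_1+e_3}{M_+}-\frac{m_1}{M_+}\xi_{13},
\]
and likewise for the indices $2,4$. Hence each $\xi_{ij}$, $(i,j)\in\Gamma$, has auxiliary coordinates $|\xi_0|(\sigma_1,\sigma_2,1)$ with
\[
\sigma_1\in\Big\{s_1\sqrt{\frac{m_3}{m_1}},\,-s_1\sqrt{\frac{m_1}{m_3}}\Big\},\qquad
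\sigma_2\in\Big\{-s_2\sqrt{\frac{m_4}{m_2}},\,s_2\sqrt{\frac{m_2}{m_4}}\Big\},
\]
where $s_1=\sqrt{M_-/M}$ and $s_2=\sqrt{M_+/M}$. The two possible values of $\sigma_l$ are the roots of $\sigma_l^2-2\gamma_l\sigma_l-s_l^2=0$, with
\[
\gamma_1=s_1\frac{m_3-m_1}{2\sqrt{m_1m_3}},\qquad\gamma_2=s_2\frac{m_2-m_4}{2\sqrt{m_2m_4}} .
\]
Write $\sigma=(\sigma_1,\sigma_2)$ and $\gamma=(\gamma_1,\gamma_2)$. Since $s_1^2+s_2^2=1$,
\begin{equation}\label{eq:circle}
|\sigma|^2-2\gamma\cdot\sigma-1=0 .
\end{equation}
So the four vectors $\xi_{ij}$, $(i,j)\in\Gamma$, are null for the quadratic form with matrix
\[
\begin{pmatrix}\mathrm{Id}_2&-\gamma\\-\gamma^T&-1\end{pmatrix}.
\]
Its eigenvalues are $\Lambda,1,-\Lambda$, where $\Lambda=\sqrt{1+|\gamma|^2}$, and $(\gamma,1+\Lambda)$ is an eigenvector for $-\Lambda$. By \eqref{eq:mass}, $\gamma_l^2\le\frac9{16}s_l^2$. Therefore
\[
|\gamma|^2\le\frac9{16},\qquad 1\le\Lambda\le\frac54 .
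\]
Let $(f_1,f_2,f_3)$ be orthonormal eigenvectors for $\Lambda,1,-\Lambda$, with $f_3$ a positive multiple of $(\gamma,1+\Lambda)$. We check that this frame is admissible.

\emph{Condition (i).} For $(i,j)\in\Gamma$, the number $\om_{ij}$ is a positive multiple of $\gamma\cdot\sigma+1+\Lambda$. By \eqref{eq:circle} the latter equals $\frac12(|\sigma|^2+1)+\Lambda>0$. In the new frame \eqref{eq:circle} says that each vertex $y=(y_1,y_2)$ satisfies $\Lambda y_1^2+y_2^2=\Lambda$. Hence
\begin{equation}\label{eq:annulus}
1\le|y|^2\le\Lambda\le\frac54 .
\end{equation}

\emph{Condition (ii).} Let $y,y'$ be distinct vertices and $\tau=y\cdot y'$. By \eqref{eq:annulus}, $5|y|^2\ge4|y'|^2$. So \eqref{eq:g} gives
\begin{equation}\label{eq:glower}
g(y,y')\ge-\tau+2\big(|y|^2|y'|^2-\tau^2\big).
\end{equation}
The right side is positive when $\tau<0$. When $0\le\tau\le3/5$ it is at least $2-\tau-2\tau^2>0$.

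Suppose $\tau>3/5$. The vectors $\xi_{ij}$ belonging to disjoint pairs are orthogonal. For two different pairs in $\Gamma$ with a common index $i$ and remaining indices $j,l$, the cosine of the angle between the vectors is
\[
\sqrt{\frac{m_j}{m_i+m_j}\cdot\frac{m_l}{m_i+m_l}}\le\frac45 .
\]
The vectors belonging to $y,y'$ are positive multiples of $(-y,1)$ and $(-y',1)$. It follows that
\[
1+\tau\le\frac45\sqrt{(1+|y|^2)(1+|y'|^2)}\le\frac25\big(2+|y|^2+|y'|^2\big).
\]
With \eqref{eq:annulus} this gives $\tau\le4/5$ and
\[
2|y|^2|y'|^2\ge2\big(|y|^2+|y'|^2-1\big)\ge5\tau-1 .
\]
By \eqref{eq:glower}, $g(y,y')\ge4\tau-1-2\tau^2=1-2(1-\tau)^2>0$.

\emph{Condition (iii).} The pairs in question are $\{1,3\}$ and $\{2,4\}$. After normalization, $\xi_{13}$ and $\xi_{24}$ are the first two vectors of the auxiliary basis. If $(\zt,\om)$ denotes either of these unit vectors in the new frame, then
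\[
\om^2\le\frac{|\gamma|^2}{|\gamma|^2+(1+\Lambda)^2}<\frac14 .
\]
Thus $|\zt|^2=1-\om^2>3\om^2\ge\varrho^2\om^2$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove the last assertion of the theorem. Suppose $x(t)$ is order preserving on an interval $\mathcal T$. Condition \eqref{eq:mass} is unaffected by relabeling. So by Lemmas \ref{lem:concave} and \ref{lem:convex} we can fix an admissible frame for the corresponding partition. Then $\Psi=F/10$ is a smooth function on $\mathcal T$. Since $k(t)\in P$, Proposition \ref{prop:riccati} gives
\begin{equation}\label{eq:psi}
\dot\Psi\le-\Psi^2-V\quad\text{on }\mathcal T,\qquad V:=\frac1{10}\sum_{i<j}a_{ij}W(\xi_{ij},k).
\end{equation}
Every term of $V$ is non-negative by \eqref{eq:Wlower}. Hence \eqref{eq:Wtrace} implies
\begin{equation}\label{eq:V}
V\ge\frac{3\al M}{4\,(\max_{i<j}r_{ij})^{\al+2}}>0 .
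\end{equation}
Recall that a function satisfying $\dot\Psi\le-\Psi^2$ blows up in finite forward time if it is ever negative, and in finite backward time if it is ever positive.

(a). If $\mathcal T=\rr$, it follows that $\Psi\equiv0$. This contradicts \eqref{eq:psi} and \eqref{eq:V}.

(b). If $\mathcal T=[t_0,+\infty)$, then $\Psi\ge0$ on $\mathcal T$. Integrating \eqref{eq:psi}, we get
\[
\int_{t_0}^{+\infty}V\,dt\le\Psi(t_0).
\]
Let $R=\sqrt I$ and $r_*=\min_{i<j}r_{ij}$. Below, $C_1,C_2,C_3$ are positive constants independent of time. By \eqref{eq:Wlower} and Lemma \ref{lem:eq}, $W(\xi_{ij},k)\ge C_0r_{ij}/R$. Since $U\le M^2r_*^{-\al}$ and $U\ge-H>0$,
\[
V\ge\frac{C_1}{R\,r_*^{\al+1}}\ge\frac{C_2\,U^{1+1/\al}}{R}\ge\frac{C_3\,U}{R}.
\]
Consequently
\begin{equation}\label{eq:integrable}
\int_{t_0}^{+\infty}\frac UR\,dt<+\infty .
\end{equation}
By the Lagrange--Jacobi identity,
\[
R\ddot R\le\tfrac12\ddot I=2H+(2-\al)U\le2U .
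\]
So \eqref{eq:integrable} shows that $\dot R$ is bounded above, and $R$ grows at most linearly. But then $\int_{t_0}^{+\infty}R^{-1}dt=+\infty$. As $U\ge-H>0$, this contradicts \eqref{eq:integrable}.

(c). Let $\mathcal T=[t_1,t_2]$ and $\beta=\sqrt{3\al M/(4L^{\al+2})}$. By \eqref{eq:psi} and \eqref{eq:V}, $\dot\Psi\le-\Psi^2-\beta^2$, that is,
\[
\frac{d}{dt}\arctan\frac\Psi\beta\le-\beta .
\]
Hence $t_2-t_1<\pi/\beta=2\pi\sqrt{L^{\al+2}/(3\al M)}$, contrary to the assumption.
\end{proof}

\section{Other force laws}\label{sec:forces}

\subsection{Arbitrary attracting forces}
The homogeneity of the potential was needed only for part (b) of Theorem \ref{thm:main}. Consider any system
\begin{equation}\label{eq:general}
m_i\ddot x_i=-\sum_{j\ne i}a_{ij}(t)(x_i-x_j),\qquad i=1,\dots,4,
\end{equation}
with continuous coefficients $a_{ij}=a_{ji}>0$. Every collision-free motion under continuous attracting central pair forces solves such a system, even if the force law depends on the pair and on time.

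\begin{cor}
Assume \eqref{eq:mass}. Every planar solution of \eqref{eq:general} defined on $\rr$, with center of mass at the origin and $J=0$, has a syzygy. If $a_{ij}(t)\ge\mu\,m_im_j$ for some constant $\mu>0$ and all $i\neq j$ and $t$, then it has one in every closed interval of length $2\pi/\sqrt{3\mu M}$.
\end{cor}

\begin{proof}
The derivation of \eqref{eq:psi} did not use the formula for $a_{ij}$. By Lemma \ref{lem:force}, $V\ge\frac34M\min_{i<j}a_{ij}/(m_im_j)>0$. Now argue as in the proofs of (a) and (c) above.
\end{proof}

\subsection{The size of the disc}
The constant $5/4$ in Proposition \ref{prop:riccati} is the exact threshold in a related linear problem. Consider $\ddot Q=-A(t)Q$, where $A(t)$ is any continuous symmetric $3\times3$ matrix, and a solution whose block $X$ is invertible. Define $k,h,B$ as before. We say that the force is \emph{shape neutral} along the solution if, for all $t$, the matrix $A(t)$ is non-zero, positive semi-definite, and has $(-k(t),1)$ in its kernel. Such a force does not appear in the equation for $\ddot k$.

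\begin{prop}
There is no solution on $\rr$ with $Q^T\dot Q$ symmetric, a shape neutral force, and $|k(t)|^2<5/4$ for all $t$. For every $r\ge\sqrt5/2$ there is such a solution with $|k(t)|\equiv r$ instead.
\end{prop}

\begin{proof}
At each instant a shape neutral $A$ is a sum of terms $\xi\xi^T$ with $\xi=(\zt,k\cdot\zt)$. The equations \eqref{eq:system} and Proposition \ref{prop:riccati} hold with these terms in place of $a_{ij}\xi_{ij}\xi_{ij}^T$. For $k=(r,0)$ and $\zt=(\zt_1,\zt_2)$,
\[
W(\xi,k)=(5-4r^2)(1+r^2)\zt_1^2+(5+2r^2)\zt_2^2 .
\]
If $|k|^2<5/4$ for all time, then $\dot F<-F^2/10$ on $\rr$, which is impossible.

For $r^2\ge5/4$, let $e(t)=(\cos\Omega t,\sin\Omega t)$ with $\Omega=2(1+r^2)$. Put $\xi_1=(e,r)$, $\xi_2=(e^\perp,0)$ and
\[
A=3\,\xi_1\xi_1^T+(1+r^2)(4r^2-5)\,\xi_2\xi_2^T .
\]
Substitution shows that
\[
k=re,\qquad h=3re^\perp,\qquad B=(1-2r^2)\,e(e^\perp)^T+(1+r^2)\,e^\perp e^T
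\]
satisfy \eqref{eq:sym} and the system \eqref{eq:system} for this $A$. Solving $\dot X=BX$ with $X(0)=\mathrm{Id}_2$ and setting $\eta=X^Tk$ gives the required solution.
\end{proof}

These examples belong to the linear problem and are not claimed to be four body motions. They suggest that reaching all masses will require using the shape of the polygon $P$, and not only a disc containing it.

\begin{thebibliography}{99}

\bibitem{AC} A. Albouy and A. Chenciner. Le probl\`eme des $n$ corps et les distances mutuelles. \emph{Invent. Math.}, 131:151--184, 1998.

\bibitem{F} T. Fujiwara, H. Fukuda, A. Kameyama, H. Ozaki and M. Yamada. Synchronized similar triangles for three-body orbits with zero angular momentum. \emph{J. Phys. A}, 37:10571--10584, 2004.

\bibitem{LOSQ} M. Link, L. Osburg, M. Scholz and M. Quaschner. Dropping three bodies: moment of inertia and side ordering. arXiv:2611.41774, 2026.

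\bibitem{MM} R. Moeckel and R. Montgomery. Realizing all reduced syzygy sequences in the planar three-body problem. \emph{Nonlinearity}, 28:1919--1935, 2015.

\bibitem{MMV} R. Moeckel, R. Montgomery and A. Venturelli. From brake to syzygy. \emph{Arch. Ration. Mech. Anal.}, 204:1009--1060, 2012.

\bibitem{M02} R. Montgomery. Infinitely many syzygies. \emph{Arch. Ration. Mech. Anal.}, 164:311--340, 2002.

\bibitem{M07} R. Montgomery. The zero angular momentum, three-body problem: all but one solution has syzygies. \emph{Ergodic Theory Dynam. Systems}, 27:1933--1946, 2007.

\bibitem{M19} R. Montgomery. Oscillating about coplanarity in the 4 body problem. \emph{Invent. Math.}, 218:113--144, 2019.

\bibitem{T22} A. Tsygvintsev. On some collinear configurations in the planar three-body problem. arXiv:2211.02512, 2022.

\bibitem{T24} A. Tsygvintsev. Velocity syzygies and bounding syzygy moments in the planar three-body problem. arXiv:2407.09800, 2024.

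\end{thebibliography}

\end{document}
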